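# An elementary proof of Schechtman's theorem on complemented subspaces of the Schatten classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schechtman found a complemented subspace $D_p$ of the Schatten class $C_p$, $1<p\ne2<\infty$, that is not isomorphic to any of the nine examples of Arazy and Lindenstrauss. His proof uses the noncommutative Khintchine inequality and non-embedding theorems of Pisier and of Haagerup, Rosenthal and Sukochev. We give a short proof that uses none of these. It needs one union bound and the classical inequalities of Hölder, Minkowski and Khintchine. It also gives a complementation constant independent of $p$.

## 1. Introduction

### The theorem

Scalars may be real or complex. We write $\|a\|_s$ for the Schatten $s$-norm, $C_s$ for the Schatten class on $\ell_2$, and $C_s^n$ for its $n\times n$ version. The entrywise $\ell_s$-norm of a vector or matrix is $|x|_s$, and $|x|=|x|_2$. The vectors $r(a)$ and $c(a)$ list the Euclidean lengths of the rows and of the columns of a matrix $a$.

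Let $1\le q<2<p\le\infty$ be conjugate exponents. Define two norms on $n\times n$ matrices:
$$
\|a\|_{X_p^n}=\big(|r(a)|_p^p+|c(a)|_p^p\big)^{1/p},\qquad
\|a\|_{X_q^n}=\inf_{a=b+b'}\big(|r(b)|_q^q+|c(b')|_q^q\big)^{1/q},
$$
with a maximum when $p=\infty$. These spaces are denoted $\widetilde{Z_p^n}$ and $\widetilde{Z_q^n}$ in [S]. They are dual to each other under the pairing $\sum a_{ij}b_{ij}$, as are $C_p^n$ and $C_q^n$. Put
$$
D_s=\Big(\bigoplus_n X_s^n\Big)_s,\qquad S_s=\Big(\bigoplus_n C_s^n\Big)_s,\qquad Z_s=\ell_s(\ell_2).
$$

Arazy and Lindenstrauss [AL, Theorem 5] listed nine complemented subspaces of $C_s$. They fall into two groups:
$$
\ell_2,\quad \ell_s,\quad \ell_2\oplus\ell_s,\quad Z_s; \tag{I}
$$
$$
S_s,\quad S_s\oplus\ell_2,\quad S_s\oplus Z_s,\quad \Big(\bigoplus_n C_s^{n,\infty}\Big)_s,\quad C_s. \tag{II}
$$
Here $C_s^{n,\infty}$ is the space of $n\times\infty$ matrices with the Schatten norm. The spaces in (I) embed in $Z_s$, and those in (II) contain every $C_s^n$ isometrically.

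**Theorem** (Schechtman [S, Theorem 1]). *Let $1<s<\infty$, $s\neq2$. Then $D_s$ is isomorphic to a complemented subspace of $S_s$, and hence of $C_s$. It is not isomorphic to any of the nine spaces in* (I) *and* (II).

### The previous proof

The only earlier proof I know is the one in [S]. It quotes three substantial results.

1. Lust-Piquard's noncommutative Khintchine inequality [LP] gives a complemented copy of $X_s^n$ in $C_s^{N}$, where $N=n2^{n^2}$. For $s>2$ the projection has norm of order $\sqrt s$.
2. Pisier's theorem [P] that the spaces $C_s^n$ do not embed uniformly in a Banach lattice of finite cotype excludes group (II).
3. A theorem of Haagerup, Rosenthal and Sukochev [HRS, Corollary 1.3], together with a limiting argument, shows that the spaces $X_q^n$ do not embed uniformly in $L_q$. This excludes group (I).

Later proofs of the noncommutative Khintchine inequality, such as Buchholz's for even exponents [B], affect only the first step.

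### What is new

We derive the theorem from the following two finite-dimensional statements, and prove both directly. Say that $E$ *$K$-embeds* in $Z$ if there is a linear map $T:E\to Z$ with $\|a\|\le\|Ta\|\le K\|a\|$. Constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend only on the exponent.

**Proposition A.** *For $1\le s\le\infty$, $s\ne2$, and every $n$, there are linear maps $J:X_s^n\to C_s^{n^2}$ and $P:C_s^{n^2}\to X_s^n$ with $PJ=\mathrm{Id}$ and $\|J\|\,\|P\|\le120$.*

**Proposition B.**

(a) *If $2<p<\infty$, $n$ is a power of $2$, and $C_p^n$ $K$-embeds in $Z_p$, then $K\gtrsim n^{1/2-1/p}$.*

(b) *If $1\le q<2$ and $X_q^n$ $K$-embeds in $Z_q$, then $K\gtrsim n^{(1/q-1/2)/2}$.*

Proposition A uses a different embedding from [S]. It needs only an operator-norm estimate, after which one algebraic identity handles every exponent. The matrix size drops from $n2^{n^2}$ to $n^2$, the constant is absolute, and the trace class is included.

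Proposition B(b) replaces [HRS] by a comparison of the rows, columns and diagonals of a scalar matrix. Proposition B(a) is not new: it is a quantitative form of McCarthy's theorem [M], with a three-line proof. Duality lets us use it in place of Pisier's theorem. The origins of the individual devices are credited where they are used.

## 2. Propositions A and B imply the theorem

Rescale the maps of Proposition A so that $\|J\|=1$ and $\|P\|\le120$, and take direct sums over $n$. This factors the identity of $D_s$ through $(\bigoplus_n C_s^{n^2})_s$, which is a direct summand of $S_s$. So $D_s$ is isomorphic to a complemented subspace of $S_s$. In turn, $S_s$ is the range of a contractive block-diagonal projection on $C_s$.

Now let $1<q<2<p<\infty$ be conjugate. Duality exchanges $D_q$ with $D_p$, and each of the nine spaces for $q$ with its counterpart for $p$. It is therefore enough to exclude group (I) for the exponent $q$ and group (II) for the exponent $p$.

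The spaces in (I) embed in $Z_q$. By Proposition B(b), $D_q$ does not.

The space $D_p$ embeds isometrically in $Z_p$: send a sequence of matrices to the list of all their rows and all their columns. By Proposition B(a), no space in (II) embeds in $Z_p$. ∎

## 3. Proof of Proposition A

We shall replace each entry $a_{ij}$ by a block $a_{ij}u_{ij}$, where the $u_{ij}$ are fixed normalized sign matrices. A standard net argument chooses them.

**Lemma 1.** *There are $n\times n$ matrices $u_{ij}$, $1\le i,j\le n$, with entries $\pm n^{-1/2}$, such that*
$$
\sum_{i,j\in I}\big(x_i^{\mathsf T}u_{ij}y_j\big)^2\le100\,\#I \tag{1}
$$
*for every $I\subseteq\{1,\dots,n\}$ and all vectors $x_i,y_j$ in the Euclidean unit ball of $\mathbb R^n$.*

*Proof.* Choose all the signs independently and uniformly. For a set $I$ of size $m\ge1$, consider the real trilinear form
$$
F_I(z,x,y)=\sum_{i,j\in I}z_{ij}\,x_i^{\mathsf T}u_{ij}y_j ,
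$$
where the three variables carry the norms $|z|$, $\max_i|x_i|$ and $\max_j|y_j|$. Inequality (1) says that $\|F_I\|\le10\sqrt m$.

Each variable ranges over a space of dimension at most $mn$. By volume comparison, each of the three unit balls contains a $\frac16$-net with at most $13^{mn}$ points. Replacing the variables by net points one at a time gives
$$
\|F_I\|\le\max_{\text{nets}}|F_I|+\tfrac36\|F_I\|.
$$
So it suffices that $|F_I|\le5\sqrt m$ at every triple of net points.

At a fixed triple, $F_I$ is a linear combination of independent signs. The squares of its coefficients sum to $n^{-1}\sum z_{ij}^2|x_i|^2|y_j|^2\le n^{-1}$. Hoeffding's inequality gives
$$
\mathbb P\big(|F_I(z,x,y)|>5\sqrt m\big)\le2e^{-25mn/2}.
$$
There are at most $2^n\le 2^{mn}$ sets of size $m$. The total probability of failure is therefore at most
$$
2\sum_{m\ge1}\big(2\cdot13^3e^{-25/2}\big)^{mn}\le2\sum_{m\ge1}50^{-m}<1.\qquad∎
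$$

By taking adjoints, it is enough to prove Proposition A for $s=p>2$. View an $n^2\times n^2$ matrix $B$ as an array of $n\times n$ blocks $B_{ij}$, and define
$$
J(a)=\big(a_{ij}u_{ij}\big)_{i,j},\qquad P(B)=\Big(\tfrac1n\operatorname{tr}\big(u_{ij}^{\mathsf T}B_{ij}\big)\Big)_{i,j}.
$$
Since $|u_{ij}|^2=n$, we have $PJ=\mathrm{Id}$. These maps do not depend on $p$, so the case $p=\infty$ follows by a limit and we may assume $p<\infty$.

**Step 1: if all rows and columns of $b$ have length at most $1$, then $\|J(b)\|_\infty\le60$.**

Splitting $b$ into real and imaginary parts, it suffices to prove the bound $30$ for real $b$. Then $J(b)$ is real, and its norm can be tested on real unit vectors $\xi=(\xi_i)$ and $\eta=(\eta_i)$ in $(\mathbb R^n)^n$.

Put $w_i=|\xi_i|^2+|\eta_i|^2$, so that $\sum w_i=2$. Write $\xi_i=\sqrt{w_i}\,x_i$ and $\eta_i=\sqrt{w_i}\,y_i$ with $|x_i|,|y_i|\le1$, and let $\mu_{ij}=x_i^{\mathsf T}u_{ij}y_j$. By Cauchy–Schwarz,
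$$
\big(\xi^{\mathsf T}J(b)\eta\big)^2=\Big(\sum_{i,j}b_{ij}\mu_{ij}\sqrt{w_iw_j}\Big)^2
\le\Big(\sum_{i,j}b_{ij}^2\max(w_i,w_j)\Big)\Big(\sum_{i,j}\mu_{ij}^2\min(w_i,w_j)\Big).
$$
The first factor is at most $\sum b_{ij}^2(w_i+w_j)\le4$. With $I_t=\{i:w_i>t\}$, the second factor equals
$$
\int_0^\infty\sum_{i,j\in I_t}\mu_{ij}^2\,dt\le100\int_0^\infty\#I_t\,dt=200,
$$
where we used (1). The product is at most $800<30^2$.

**Step 2: the norm of $J$.**

Given $a$, write $r=r(a)$ and $c=c(a)$, and put
$$
b_{ij}=\frac{a_{ij}}{r_i+c_j}\qquad(0/0=0).
$$
All rows and columns of $b$ have length at most $1$. Since $a_{ij}=r_ib_{ij}+b_{ij}c_j$,
$$
J(a)=\big(\operatorname{diag}(r)\otimes \mathrm{Id}_n\big)\,J(b)+J(b)\,\big(\operatorname{diag}(c)\otimes \mathrm{Id}_n\big). \tag{2}
$$
Step 1 and the ideal property of the Schatten norm give
$$
\|J(a)\|_p\le60\,n^{1/p}\big(|r|_p+|c|_p\big)\le120\,(n/2)^{1/p}\,\|a\|_{X_p^n}.
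$$

**Step 3: the norm of $P$.**

By Cauchy–Schwarz, $|P(B)_{ij}|^2\le|B_{ij}|^2/n$. Summing over $j$ shows that $r_i(PB)^2$ is at most the average of the squared lengths of the $n$ rows of $B$ in the $i$-th block row. By convexity of $t\mapsto t^{p/2}$,
$$
n\,|r(PB)|_p^p\le|r(B)|_p^p=\sum_k\langle BB^*e_k,e_k\rangle^{p/2}\le\sum_k\langle(BB^*)^{p/2}e_k,e_k\rangle=\|B\|_p^p .
$$
The second inequality is Jensen's inequality in an eigenbasis of $BB^*$. The same estimate holds for columns, so $\|P\|\le(2/n)^{1/p}$. Together with Step 2, this gives $\|J\|\,\|P\|\le120$. ∎

*Sources.* Step 1 is modelled on the free Khintchine inequality of Haagerup and Pisier [HP], with random sign matrices in place of free generators. Conditions of the form (1) on a scalar matrix go back to Varopoulos [V]; see also [DD]. Identity (2) is an explicit variant of a factorization that Cadilhac [C] uses for free Khintchine inequalities. Step 3 follows the corresponding estimate in [S].

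## 4. Proof of Proposition B

We use Khintchine's inequality in the following form. For $1\le s<\infty$, finitely many vectors $v_i$ in a Hilbert space $H$, and independent random signs $\varepsilon_i$,
$$
\mathbb E\Big|\sum_i\varepsilon_iv_i\Big|^s\approx\Big(\sum_i|v_i|^2\Big)^{s/2}.
$$
(For even $s$, expanding the left side bounds it by the scalar case with coefficients $|v_i|$. Equality holds for $s=2$, and Hölder's inequality gives the rest.) Applying this first in $H$ and then in $H^n$, with a second independent family of signs $\delta_j$, gives
$$
\mathbb E\Big|\sum_{i,j}\varepsilon_i\delta_jv_{ij}\Big|^s\approx\Big(\sum_{i,j}|v_{ij}|^2\Big)^{s/2}. \tag{3}
$$

Let $E$ be $C_s^n$ or $X_s^n$, and let $T:E\to Z_s=\ell_s(\ell_2)$ be a $K$-embedding. Let $e_{ij}$ be the matrix units. For $t\in\mathbb N$, define the nonnegative matrix $G^t$ by $G^t_{ij}=|(Te_{ij})(t)|$, and put
$$
N(a)^s=\sum_t\Big(\sum_{i,j}|a_{ij}G_{ij}^t|^2\Big)^{s/2}.
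$$
Applying (3) in each coordinate $t$ gives $N(a)^s\approx\mathbb E\|T(\varepsilon_i\delta_ja_{ij})\|^s$. Changing the signs of rows and columns preserves the norm of $E$. Hence
$$
\|a\|_E\lesssim N(a)\lesssim K\|a\|_E. \tag{4}
$$

### Part (a)

Let $\mathbf 1$ be the all-ones matrix, and let $h$ be the $n\times n$ tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. The entries of $h$ are $\pm1$, so $N(\mathbf 1)=N(h)$. Since $hh^{\mathsf T}=n\,\mathrm{Id}$, (4) gives
$$
n=\|\mathbf 1\|_p\lesssim N(\mathbf 1)=N(h)\lesssim K\|h\|_p=Kn^{1/2+1/p}.\qquad∎
$$
This is the standard argument that $C_p$ fails Pisier's property $(\alpha)$ [P].

### Part (b)

For an $n\times n$ matrix $G$, let $d(G)$ list the Euclidean lengths of its $n$ cyclic diagonals $\{(i,j):j-i\equiv k \pmod n\}$. Put $\theta=\frac12\big(\frac1q-\frac12\big)$.

**Lemma 2.** *Every nonnegative $n\times n$ matrix $G$ satisfies*
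$$
|d(G)|_q\le n^{\theta}\,\big(|r(G)|_q\,|c(G)|_q\big)^{1/2}.
$$

*Proof.* Define $\rho\in(q,2)$ by $\frac1\rho=\frac12\big(\frac1q+\frac12\big)$. Then $\frac1q-\frac1\rho=\theta$. Since $\rho<2$ and the diagonals partition the entries,
$$
|d(G)|_q\le n^\theta|d(G)|_\rho\le n^\theta|G|_\rho .
$$
We bound $|G|_\rho$ as in Littlewood's proof of his $4/3$ inequality [L]. Let $G_i$ be the $i$-th row. Apply Hölder's inequality with the conjugate exponents $4/\rho$ and $2q/\rho$, first in $j$ and then in $i$:
$$
\sum_{i,j}G_{ij}^\rho\le\sum_i|G_i|_2^{\rho/2}\,|G_i|_q^{\rho/2}\le|r(G)|_q^{\rho/2}\Big(\sum_i|G_i|_q^2\Big)^{\rho/4}.
$$
By the triangle inequality in $\ell_{2/q}$,
$$
\Big(\sum_i|G_i|_q^2\Big)^{q/2}=\Big(\sum_i\Big(\sum_jG_{ij}^q\Big)^{2/q}\Big)^{q/2}\le\sum_j\Big(\sum_iG_{ij}^2\Big)^{q/2}=|c(G)|_q^q .
$$
Hence $|G|_\rho^2\le|r(G)|_q\,|c(G)|_q$. ∎

Now take $E=X_q^n$. The indicator matrix of a single row or column has norm at most $\sqrt n$. Apply (4) to these $2n$ matrices and add the $q$-th powers:
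$$
\sum_t\big(|r(G^t)|_q^q+|c(G^t)|_q^q\big)\lesssim K^qn^{1+q/2}.
$$

The indicator matrix $\Delta$ of a cyclic diagonal has $\|\Delta\|_{X_p^n}=(2n)^{1/p}$. Pairing $\Delta$ with itself gives $\|\Delta\|_{X_q^n}\ge n/(2n)^{1/p}\gtrsim n^{1/q}$. Apply (4) to these $n$ matrices and add the $q$-th powers:
$$
\sum_t|d(G^t)|_q^q\gtrsim n^2 .
$$

By Lemma 2, $|d(G^t)|_q^q\le n^{\theta q}\big(|r(G^t)|_q^q+|c(G^t)|_q^q\big)$ for every $t$. Therefore $n^2\lesssim K^qn^{\theta q+1+q/2}$, that is,
$$
K\gtrsim n^{1/q-1/2-\theta}=n^\theta .\qquad∎
$$

This completes the proof of the theorem.

## Appendix. The other two results of [S]

The two remaining results of [S] are independent of the theorem above. Their proofs can also be shortened. In this appendix $p$ denotes a general exponent.

**Tight embeddings** [S, Theorem 2]. Let $T_1,\dots,T_k$ be $n\times n$ matrices, and let $Y=\sum\varepsilon_iT_i$. If $p>2$, $\|T_i\|_p\ge1$ and $\mathbb E\|Y\|_p^p\le Kk$, then
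$$
k\le\sum_i\|T_i\|_2^2=\mathbb E\|Y\|_2^2\le n^{1-2/p}\,\mathbb E\|Y\|_p^2\le n^{1-2/p}(Kk)^{2/p}.
$$
If $1\le p<2$, $\|T_i\|_p\le1$ and $\mathbb E\|Y\|_p^p\ge k/K$, then
$$
(k/K)^{2/p}\le\mathbb E\|Y\|_p^2\le n^{2/p-1}\sum_i\|T_i\|_2^2\le n^{2/p-1}k .
$$
In both cases $n\ge K^{-2/|p-2|}k$, which is the bound in [S].

**Paving** [S, Theorem 3]. Fix $2\le p<\infty$ and a $2m\times2m$ matrix $A$ with zero diagonal. Split the indices uniformly at random into two sets of size $m$. Write $A=U+V$, where $U$ consists of the two diagonal blocks. Then $\mathbb EV=\frac m{2m-1}A$, so some splitting has $\|V\|_p\ge\frac12\|A\|_p$.

We finish as in [S]. The matrix $U-V$ is unitarily equivalent to $A$, so the Clarkson–McCarthy inequality [M],
$$
2\|U\|_p^p+2\|V\|_p^p\le\|U+V\|_p^p+\|U-V\|_p^p,
$$
gives $\|U\|_p\le(1-2^{-p})^{1/p}\|A\|_p$. As in the proof in [S], the splitting obtained may depend on $p$.
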